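\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,algorithm}
\usepackage[noend]{algpseudocode}
\spnewtheorem{prop}{Property}{\bfseries}{\itshape}
\renewenvironment{proof}{{\em Proof.\ }}{\hspace*{\fill}$\Box$\par\vspace{2mm}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\SP}{\textsc{Synchronized Planarity}}

\begin{document}
\title{Testing C-Planarity of Flat Clustered Graphs\\ in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The $c$-planarity of a flat clustered graph, embedded or not, can be tested in linear time, with no restriction on faces or clusters. This follows from a linear-time algorithm for \SP; the best previous bounds for both problems were quadratic.
\end{abstract}

\section{Introduction}

A \emph{clustered graph} $C(G,T)$ is a graph $G$ together with a rooted tree $T$ whose leaves are the vertices of $G$. Each inner node of $T$ other than the root is a \emph{cluster}, and it contains the leaves below it. We call $C$ \emph{$c$-planar} if $G$ has a planar drawing in which every cluster is represented by a disk containing exactly its vertices, the disks have disjoint boundaries and are nested as $T$ prescribes, and no edge crosses the same boundary twice. We call $C$ \emph{flat} if no cluster is a descendant of another one, and \emph{embedded} if the cyclic order of the edges around each vertex is part of the input and has to be respected. We write $|C|$ for the total size of $G$ and $T$, and $d$ for the number of pairs $(e,\alpha)$ such that the edge $e$ has exactly one end-vertex in the cluster $\alpha$. Thus every $c$-planar drawing has $d$ crossings between edges and boundaries, and $d\le 2|C|$ if $C$ is flat.

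The study of $c$-planarity goes back to Lengauer~\cite{len} and to Feng, Cohen, and Eades~\cite{fce}. For a long time efficient tests were available only for special classes, such as clustered graphs whose clusters induce connected subgraphs~\cite{cdfpp}. In the embedded flat setting, they covered faces with at most five vertices~\cite{df} and clusters with at most two components~\cite{jjkl}. Chimani, Di Battista, Frati, and Klein~\cite{cdfk} gave an $O(|C|^3)$-time test for embedded flat clustered graphs in which each face has at most two vertices of each cluster, and asked what happens when two is replaced by a parameter $k$.

Fulek and T\'oth~\cite{ft}, using ideas of Carmesin~\cite{car}, proved that $c$-planarity can always be tested in polynomial time. Bl\"asius, Fink, and Rutter~\cite{bfr} reduced the time to $O((|C|+d)^2)$ by introducing \SP, the problem of finding a planar embedding in which given pairs of vertices have opposite rotations, and solving it in quadratic time. The best bound we know of is due to Fink and Rutter~\cite{fr}. It is $O(|C|+d\Delta)$, where $\Delta$ is the largest number of edges leaving a cluster. This is still quadratic for embedded flat clustered graphs. For the more special problem of recognizing weak embeddings, Akitaya, Fulek, and T\'oth~\cite{aft} achieved $O(n\log n)$ time on inputs of size $n$.

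\subsubsection*{Contribution and outline.}
We solve \SP{} deterministically in linear time (Theorem~\ref{th:sp}), and hence test $c$-planarity in $O(|C|+d)$ time (Theorem~\ref{th:main}). For flat clustered graphs this is $O(|C|)$, which is optimal. In particular, the cubic bound of~\cite{cdfk} becomes linear, for all $k$ at once, and the embedding may be fixed or free.

Our basic step merges two pieces of the instance and decomposes the result again. It is a variant of the pipe expansion of~\cite{aft}, which has its origin in~\cite{cdpp}, and of the join and propagation operations of~\cite{bfr}. The pieces are made of the embedding trees used in~\cite{br-pq}. Leaving large sets of parallel edges untouched is also a key idea of~\cite{aft}. What is new is the rule that selects these sets, and an analysis that uses planarity to avoid a logarithmic factor.

Section~\ref{se:prelim} reduces the problem to a normal form. Section~\ref{se:outline} sketches the algorithm, Section~\ref{se:algorithm} gives the details and the proofs, and Section~\ref{se:conclusions} lists what remains open.

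\section{Pipes, Cones, and Wires}\label{se:prelim}

Graphs may have parallel edges, but no loops. A \emph{rotation system} gives each vertex a \emph{rotation}, that is, a cyclic order of its edges. It is \emph{planar} if some planar drawing realizes it. Two disjoint sets $A,B$ \emph{alternate} in a cyclic order if the order contains a subsequence $a,b,a',b'$ with $a,a'\in A$ and $b,b'\in B$. A \emph{bond} is a connected graph with two vertices. Planarity can be tested in linear time~\cite{ht74}, and we use the following standard facts.

\begin{itemize}
\item[(F1)] A rotation system is planar if and only if it is planar on each block and the edge sets of two blocks never alternate around a vertex.
\item[(F2)] Contracting an edge does not affect whether a rotation system is planar. A rotation system of a bond is planar if and only if the two rotations are opposite.
\item[(F3)] The \emph{SPQR-tree} of a block is a tree of graphs, called \emph{skeletons}, that can be computed in linear time~\cite{ht73,dt,gm}. A skeleton is a cycle, a bond with at least three edges, or a simple triconnected graph; as an exception, a block with two vertices is its own only skeleton and counts as a bond. Each edge of the block is a \emph{real} edge of exactly one skeleton, and parallel edges lie in the same bond. The other skeleton edges come in \emph{twin} pairs, one for each edge of the tree. The skeletons containing a given vertex form a subtree. The planar rotation systems of the block are exactly those obtained by gluing planar rotation systems of the skeletons along twins. A planar triconnected skeleton has exactly two planar rotation systems, which are mirror images.
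\end{itemize}

An instance $I$ of \SP{} consists of a graph $H$, a set of pipes, and a set of equations. A \emph{pipe} joins two distinct vertices of equal degree and specifies a bijection between their edges. The pairs of this bijection are its \emph{strands}, and their number is its \emph{degree}. A vertex is an end of at most one pipe, and it is \emph{matched} if it is an end of one. The rotation of a vertex of degree $3$ is encoded by a bit, and an \emph{equation} prescribes one bit or the sum modulo $2$ of two bits. A \emph{solution} is a planar rotation system of $H$ that satisfies the equations and in which the ends of each pipe have opposite rotations under its bijection. Pipes of degree at most $2$ impose no constraint. Throughout the paper, $m$ is the size of the input instance.

A vertex of degree $k\ge3$ with a given rotation can be \emph{expanded} into a path of $k-2$ vertices of degree $3$, so that contracting the path yields the given rotation if all bits are $0$, and its reverse if all bits are $1$. By (F2), equations can therefore fix the rotations of a set of unmatched vertices, either exactly or up to a simultaneous reversal. The latter is a Q-constraint in the sense of~\cite{bfr}, so our formulation includes the original one.

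The next lemma is the cd-tree characterization of Bl\"asius and Rutter. We recall the argument to show that it covers embedded clustered graphs.

\begin{lemma}[\cite{br-cd,bfr}]\label{le:reduction}
Given a clustered graph $C$, embedded or not, one can construct in $O(|C|+d)$ time an instance of \SP{} that has a solution if and only if $C$ is $c$-planar.
\end{lemma}

\begin{proof}
For each inner node $\alpha$ of $T$, obtain $H_\alpha$ from $G$ as follows. Identify the vertices below each child of $\alpha$. Unless $\alpha$ is the root, replace the vertices not below $\alpha$ by one \emph{outer} vertex. Delete all loops. Let $H$ be the disjoint union of these graphs. For each cluster $\alpha$, the outer vertex of $H_\alpha$ and the vertex representing $\alpha$ in the graph of its parent are incident to copies of the same edges; join them by a pipe. An edge that crosses $t$ boundaries has $t+1$ copies, so walking up $T$ from the end-vertices of each edge builds $H$ in $O(|C|+d)$ time.

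View a $c$-planar drawing on the sphere. Collapsing the disks of the child clusters of $\alpha$, and the exterior of the disk of $\alpha$, gives a planar drawing of $H_\alpha$, and these drawings satisfy the pipes. Conversely, given a solution, draw each $H_\alpha$ on its own sphere, remove a small disk around each matched vertex, and glue the boundaries as the pipes prescribe. Since $T$ is a tree, the result is a sphere. With the point at infinity in the part of the root, the seams are the cluster boundaries of a $c$-planar drawing. Neither construction changes the rotation of a vertex of $G$. These vertices are unmatched, so their rotations can be fixed by expansion.
\end{proof}

A \emph{cone} is a graph with a distinguished vertex, its \emph{apex}, whose removal leaves a forest. The other vertices are \emph{nodes}. The edges at the apex are \emph{rays} and the other edges are \emph{branches}. A cone is \emph{reduced} if every node of degree at most $2$ is adjacent to the apex and to no other vertex. The \emph{weight} of a vertex is $\max\{\deg(v)-3,0\}$, and the vertex is \emph{large} if its weight is positive. The \emph{deficit} $\df(X)$ of a cone $X$ is the weight of its apex minus the total weight of its nodes.

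\begin{lemma}\label{le:deficit}
Let $X$ be a reduced cone with $k$ rays and $\nu$ nodes. Then $\nu\le k$ and $\df(X)\ge0$. If $k\ge4$, then $\nu\le3\df(X)+1$. If $k\le3$, then $X$ is a bond with three edges or all its rotation systems are planar.
\end{lemma}

\begin{proof}
Consider a tree of the forest with $t$ nodes and $r$ incident rays. Either $t=1$ and $r\in\{1,2\}$, or all its nodes have degree at least $3$, in which case their total weight is $r-t-2\ge0$. In both cases $t\le r$ and the total weight is at most $r-t$.

Let $k\ge4$. If some tree is of the second kind, the nodes have total weight at most $k-\nu-2$, so $\df(X)\ge\nu-1$. Otherwise $\df(X)=k-3$ and $\nu\le k\le3(k-3)+1$. Let $k\le3$. A tree of the second kind forces $X$ to be a bond with three edges. If there is none, every block has at most two edges and no two blocks can alternate.
\end{proof}

A \emph{bundle} is the set of all edges between two adjacent vertices. It is \emph{thick} if it has at least two edges, and \emph{thin} otherwise.

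\begin{lemma}\label{le:decompose}
Given a planar graph $J$ with $N$ vertices, one can construct in linear time disjoint reduced cones $X_v$, one for each vertex $v$, and pipes and equations on their nodes, such that the following hold.
\begin{itemize}
\item[(a)] The apex of $X_v$ is $v$, its rays are copies of the edges of $J$ at $v$, and its large nodes are matched.
\item[(b)] A rotation system of $J$ is planar if and only if it extends from the apices to a solution for these cones, pipes, and equations.
\item[(c)] Each thick bundle $B$, say between $u$ and $v$, has its own pipe. This pipe joins a node of $X_u$ and a node of $X_v$, the \emph{nodes of $B$}. The two copies of each edge of $B$ end at these nodes and form a strand. Adding an edge to $B$ changes the output only by two such rays and their strand.
\item[(d)] There are $O(N)$ nodes, and $O(N)$ strands besides those described in (c).
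\end{itemize}
\end{lemma}

\begin{proof}
For a block $M$ containing $v$, let $F(v,M)$ be a copy of the subtree of the SPQR-tree of $M$ formed by the skeletons that contain $v$. For each real edge at $v$, join the node of its skeleton to $v$ by a ray. The edges at a node now correspond to the edges at $v$ in its skeleton. The cone $X_v$ consists of $v$, these trees, and these rays, and it has one block for each $M$. For every bond skeleton, join its two nodes by a pipe. For every triconnected skeleton, require that its nodes have the rotations of one of its two planar rotation systems.

These constraints say exactly that the rotations of the nodes form planar rotation systems of all skeletons. Gluing them gives $v$ the rotation obtained by contracting $F(v,M)$. By (F2), the corresponding block of $X_v$ is planar if and only if this rotation is opposite to the rotation of the apex, restricted to $M$. Planarity is invariant under mirroring, so (F3), together with (F1) applied to $J$ and to the cones, yields (b).

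Now expand the nodes of triconnected skeletons, which turns their constraints into equations. Suppress the nodes of cycle skeletons, except for those with two rays. This preserves (b), makes the cones reduced, and gives (a). The pipe in (c) is that of the bond containing $B$. For (d), use (c) to cut every thick bundle down to two edges; then the planar graph $J$ has size $O(N)$.
\end{proof}

Let $L$ and $R$ be cones whose apices are joined by a pipe. Their \emph{join} is obtained by deleting the apices and, for each strand, replacing its two rays with one \emph{cross edge} between their nodes.

\begin{lemma}\label{le:join}
A rotation system of the join is planar if and only if it extends to planar rotation systems of $L$ and $R$ that satisfy the pipe.
\end{lemma}

\begin{proof}
Given such an extension, draw $L$ and $R$ on two spheres, remove disks around the apices, and glue. This draws the join.

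Conversely, take a planar rotation system of the join and contract each tree of the two forests. The result is bipartite. It has a drawing in which a simple closed curve separates the two classes and crosses each edge once~\cite{bfr}. Indeed, in a component with at least one edge, put a new vertex in each face and connect it to all corners of that face at vertices of the first class. The new edges connect this class, because consecutive neighbors of a vertex of the second class share a face. The boundary of a thin neighborhood of a spanning tree of the new edges is the required curve. Different components can be placed side by side along one curve. Undo the contractions. Collapsing one side of the curve or the other gives drawings of $L$ and $R$ with opposite rotations at the apices.
\end{proof}

We will give some cones a distinguished node, the \emph{hub}. The hub is either a node of a reduced cone, or an \emph{auxiliary} node added to a reduced cone as an isolated vertex or by subdividing a ray. An auxiliary node does not change the deficit. A cone is \emph{trivial} if it consists of a large apex and a hub only.

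A \emph{chain} is a sequence $p_0,X_1,p_1,\dots,X_t,p_t$, with $t\ge0$, of distinct pipes and cones, such that one of $p_{i-1},p_i$ ends at the apex of $X_i$ and the other one at its hub. We read it from left to right. The cone $X_i$ \emph{points right} if $p_i$ ends at its apex, and \emph{points left} otherwise. The two remaining ends of $p_0$ and $p_t$ are the left and right \emph{terminals}. A terminal has to be a non-hub node of some cone, possibly of the same chain, or a \emph{dummy}, that is, an isolated vertex outside all cones. We maintain the following.

\begin{prop}\label{pr:normal}
The graph is a disjoint union of cones and dummies. Every cone is reduced, apart from a possible auxiliary hub, and no cone is trivial. Every large vertex is matched. Every pipe, and every cone with a matched apex, belongs to exactly one chain. The other cones have no hub.
\end{prop}

\begin{lemma}\label{le:normal}
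In $O(m)$ time one can reject the input or construct an equivalent instance that satisfies Property~\ref{pr:normal}.
\end{lemma}

\begin{proof}
Reject if $H$ is not planar. Match each unmatched large vertex with the center of a new star, and apply Lemma~\ref{le:decompose} to the whole graph. Each pipe created by that lemma forms a chain on its own. Give each cone with a matched apex an isolated hub, matched with a new dummy. Then each of the other pipes is the middle of a chain with two cones.
\end{proof}

The rays that end at a hub are \emph{hidden}, and all other edges are \emph{visible}. A hidden ray of $X_i$ belongs to a strand of $p_{i-1}$ and to a strand of $p_i$, and we say that it \emph{links} them. A \emph{wire} is a maximal sequence of one or more linked strands. It runs from left to right within one chain, and each of its two ends is the incidence of a visible edge with an apex, a hub, or a terminal.

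Strands and hidden rays are not stored. A cone stores its nodes, its visible edges, and the number of its hidden rays. A node points to its cone and keeps its visible rays in a doubly linked list of known length; each such ray points to its node. The two ends of a wire point to each other. The cones of a chain form a doubly linked list, accessible from the terminals.

\section{Algorithm Outline}\label{se:outline}

A \emph{peak} is a pipe between two large apices. It lies in a chain, between a cone that points right and a cone that points left. A \emph{step} of the algorithm removes a peak by joining these two cones and decomposing the join with Lemma~\ref{le:decompose}. Within the chain, the two cones pass through each other: each is replaced by an \emph{heir} that points in the same direction. The other matched nodes of the join are terminals, and their new cones are appended to their chains.

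The steps are organized in \emph{turns}, as shown in Algorithm~\ref{a:alg}. In its turn, a cone moves along its chain as far as it can without passing a cone that is still waiting. When all turns are over no peak is left, and the instance can be solved directly.

\begin{algorithm}[t]
\begin{algorithmic}[1]
\State Establish Property~\ref{pr:normal}, or reject \Comment{Lemma~\ref{le:normal}}
\State Put all cones of all chains in a first-in first-out queue
\While{the queue is not empty}
  \State Remove the first cone $X$ from the queue \Comment{a turn begins}
  \While{$X$ exists and shares a peak with a cone that is not in the queue}
    \State Reject if the join of the two cones is not planar \Comment{\textsc{Test 1}}
    \State Decompose the join, and let $X$ be the heir of $X$ \Comment{\textsc{Simplification 1}}
    \State Delete the trivial cones \Comment{\textsc{Simplification 2}}
    \State Put the appended cones that were not deleted in the queue
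  \EndWhile
\EndWhile
\State Solve the remaining instance \Comment{\textsc{Test 2}}
\end{algorithmic}
\caption{Deciding \SP.}\label{a:alg}
\end{algorithm}

The joins have $O(m)$ vertices in total, but they may have many more edges. We only spend time on an individual parallel edge if both of its rays are visible, or if it can be charged to such an edge. Each such edge uses up one wire, so it suffices to show that $O(m)$ wires are ever created. Almost all wires of a chain leave its two terminals in groups, and this defines two partitions of these wires. A new chain inherits its partitions from older chains. We show that planarity and the choice of the hubs force the Gini impurity of these partitions to drop, in each generation, in proportion to the number of wires.

\section{Algorithm}\label{se:algorithm}

Consider a peak between a cone $L$ with hub $y$, on the left, and a cone $R$ with hub $z$, on the right. Let $J$ be their join. \textsc{Test 1} rejects if $J$ is not planar. Otherwise, \textsc{Simplification~1} replaces $L$, $R$, and the peak with the output of Lemma~\ref{le:decompose} for $J$. Each vertex of $J$ keeps its pipe and its equations. It remains to choose hubs and to update the chains.

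A bundle of cross edges is \emph{central}, \emph{lateral}, or \emph{exposed} if two, one, or none of its end-vertices belong to $\{y,z\}$. A vertex $v\ne y,z$ has at most one lateral bundle; let $\ell(v)$ be its size, or $0$ if there is none. If $v$ is matched and has an exposed bundle, pick a largest one, $B$. We say that $v$ \emph{claims} $B$ if
\[
|B|\ge\max\{2,\,2\ell(v)\}.
\]
Every claimed bundle is \emph{granted} to exactly one of the at most two vertices that claim it.

\begin{itemize}
\item[(H1)] If there is a thick central bundle, its nodes are the hubs of $X_y$ and $X_z$. If there is a thin one, subdivide the two copies of its edge with auxiliary hubs, and join these by a pipe that pairs the two rays and the two branches. If there is none, add two isolated hubs joined by a pipe. In the chain, replace $L$, the peak, and $R$ with $X_y$, the pipe between the new hubs, and $X_z$. The cone $X_z$ is the heir of $L$, and $X_y$ is the heir of $R$.
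\item[(H2)] Every other matched vertex $v$ of $J$ is a terminal. If a bundle is granted to $v$, its node is the hub of $X_v$. Otherwise, if $\ell(v)\ge2$, the node of the lateral bundle is the hub. Otherwise, add an isolated hub matched with a new dummy. \emph{Append} $X_v$ and the pipe of its hub to the chain of $v$, on the side of $v$.
\item[(H3)] Every remaining new pipe \emph{starts} a new chain.
\end{itemize}

Finally, \textsc{Simplification 2} deletes each trivial cone and merges its two pipes by composing the bijections. This completes the step.

\begin{lemma}[\textsc{Test 1, Simplifications 1--2}]\label{le:step}
If \textsc{Test 1} rejects, there is no solution. Otherwise the step yields an equivalent instance that satisfies Property~\ref{pr:normal}, and every old solution gives a new one with the same rotations at the surviving vertices.
\end{lemma}

\begin{proof}
The statements about solutions follow from Lemmata~\ref{le:decompose} and~\ref{le:join}, and from (F2) for \textsc{Simplification 2}. Here we use that pipes at auxiliary hubs impose no constraint, and that deleted vertices are large and thus occur in no equation.

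In (H2), the other end of the appended pipe is a dummy, the node of a lateral bundle in $X_y$ or $X_z$, or the node of an exposed bundle in the cone of a vertex to which that bundle is not granted. It is not a hub, so it is a valid terminal. The pipes in (H3) have no hub as an end. The rest of Property~\ref{pr:normal} follows from Lemma~\ref{le:decompose}(a) and \textsc{Simplification 2}.
\end{proof}

For each step, let $N$ be the number of vertices of $J$, let $D$ be the number of edges in exposed bundles, and let $\Lambda\le D$ be the number of edges in claimed bundles. Sums of these quantities range over all steps.

\begin{lemma}\label{le:nodes}
We have $\sum N=O(m)$. In particular, there are $O(m)$ steps, cones, and chains in total.
\end{lemma}

\begin{proof}
Let $\Phi$ be the total weight of all apices. Initially $\Phi=O(m)$. \textsc{Simplification 1} decreases $\Phi$ by $\df(L)+\df(R)$, and each deletion of a trivial cone decreases it further. By Lemma~\ref{le:deficit}, counting two possible auxiliary hubs, $N\le3(\df(L)+\df(R))+4$. So it suffices to show that a cone is deleted whenever both deficits are zero.

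In that case $L$ and $R$ each have exactly one node that is not auxiliary, say $a$ and $c$. As neither cone is trivial, $y$ and $z$ are auxiliary. Apart from isolated vertices, $J$ is a bond between $a$ and $c$ with at least four edges and with at most two subdivision vertices. The exposed bundle has at least two edges, and $\ell(a),\ell(c)\le1$. Hence this bundle is claimed, and it is granted to $a$, say. Its node is the only node of $X_a$, so $X_a$ is trivial.
\end{proof}

\begin{lemma}\label{le:no-peak}
After the last turn there is no peak.
\end{lemma}

\begin{proof}
We show that every peak involves a cone in the queue or the moving cone $X$. This holds initially, and it is preserved at the end of a turn by the condition of the inner loop. Consider a step in which $X$ points right, the other case being symmetric. Cones that point right enter a chain at its left end, and their heirs never overtake one another. Hence every such cone to the left of $X$ entered the queue after the cone whose turn it is, and is still in the queue.

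Take two cones that become consecutive in the step, neither of them just appended. The left one is the heir of $X$, or the other heir, which points left, or a cone that was to the left of $X$. Since the left cone of a peak points right, the invariant is preserved.
\end{proof}

The last test rests on the same observation about permutations as~\cite{br-pq,bfr}.

\begin{lemma}[\textsc{Test 2}]\label{le:final}
The instance that remains after the last turn can be solved in $O(m)$ time.
\end{lemma}

\begin{proof}
There are $O(m)$ cones and the apices have total weight $O(m)$. By Lemma~\ref{le:deficit}, the instance has size $O(m)$ even with its hidden rays and strands. Restore these by scanning each chain from left to right, keeping a list of the wires that pass through the current pipe.

Every large apex is matched with a node of the same weight, and no deficit is negative. Hence all deficits are zero and every large node is matched with an apex. Discard the pipes of degree at most $2$, and remove or suppress the auxiliary hubs. By Lemma~\ref{le:deficit}, each cone with a large apex is now a bond, and the pipes arrange these bonds in cycles that are independent of all other constraints.

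Following the edges and strands once around such a cycle defines a permutation $\pi$ of the edges at one apex. Each bond and each pipe reverses the rotation, so the cycle has a solution if and only if $\pi$ preserves some cyclic order. This happens if and only if all cycles of $\pi$ have the same length: a permutation that preserves a cyclic order is a shift of it, and cycles of equal length can be interleaved to form such an order.

Each remaining pipe has degree $3$ and amounts to an equation. By Lemma~\ref{le:deficit} and (F2), each remaining cone amounts to at most one equation. Equations with at most two bits are solved by a graph search.
\end{proof}

Thus Algorithm~\ref{a:alg} is correct, and we turn to its running time. A wire \emph{meets} an edge $e$ of $J$ if one of its strands contains $e$ or one of the two rays that $e$ replaces. Each edge is met by at most three wires. A step affects only the wires that meet $J$, and it does so as follows.

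\begin{itemize}
\item[(W1)] The $D$ wires that pass through the peak in an exposed bundle consist of a single strand. They disappear, and we say that they are \emph{consumed} in this bundle.
\item[(W2)] The wires that pass through the peak in the central bundle stay hidden in both heirs.
\item[(W3)] A wire that passes through the peak in a thick lateral bundle of $v$ ends at the apex of $L$ or $R$, on a ray to $v$. Afterwards it ends at the apex of the heir of that cone, on a ray to the node of the bundle. We call this node the \emph{successor} of $v$.
\item[(W4)] Suppose that a wire ends at a terminal $v$ of $J$, on an edge $e$. If the copy of $e$ in $X_v$ is hidden, the wire is prolonged to the new terminal. Otherwise it now ends at the apex of $X_v$, and we say that it \emph{exits} through the bundle of $e$, on the side of $v$.
\item[(W5)] There are $O(N)$ wires that pass through the peak in a thin lateral bundle, or that end at $y$ or $z$ on a branch. Each of them now ends at the apex of an heir or is prolonged through the pipe between the new hubs. In this pipe two of them may fuse. We then regard both as gone, though not as consumed, and count the result as a new wire.
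\end{itemize}

\textsc{Simplification 2} does not change the ends of any wire. An end that is not at a terminal never returns to one, so a wire exits at most once on each side.

\begin{lemma}\label{le:time}
Algorithm~\ref{a:alg} can be implemented in $O(m+\sum D)$ time.
\end{lemma}

\begin{proof}
During a turn, each cone $Y\ne X$ outside the queue has an \emph{inbox}: a doubly linked list of the wires with one end at the apex of $X$ and the other at the apex of $Y$. We fill the inboxes at the start of the turn by scanning the visible rays of $X$, and we empty them at its end. A cone takes part in no step before its own turn, so the scan costs no more than the creation of these rays did.

We show that a step takes $O(N+D)$ time. The inbox of the other cone of the peak contains exactly the $D$ wires of (W1). Group them into bundles by bucket sort and remove their rays from the lists of the nodes. What remains in these lists are the lateral bundles. Their sizes and the number of hidden rays of $L$ give the size of the central bundle. Build $J$ with the central and lateral bundles cut down to at most two edges each. This graph has size $O(N+D)$. Test its planarity, apply Lemma~\ref{le:decompose}, and choose the hubs using the true sizes.

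By Lemma~\ref{le:decompose}(c), the omitted edges only contribute rays at the nodes of their bundles. For the central bundle these rays are hidden, so we just set two counters. Next, consider a thick lateral bundle whose node is the hub of $X_v$. Its rays in $X_v$ are hidden. For its rays in the heir we reuse the old list of $v$, and the old record of $v$ becomes the record of the successor. By (W3) and (W4), the wires that ended at the two incidences of an old ray now end at the corresponding incidences of the new ray. Hence no pointer inside the list has to change. Every other lateral bundle is thin, or belongs to an unmatched vertex, which has degree at most $3$, or belongs to a vertex that is granted a bundle at least twice as large. These bundles have $O(N+D)$ edges in total. We handle their edges one by one, as we do the branches and the edges of exposed bundles. In particular, all visible rays of appended cones are created one by one.

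The heirs take over the records of $L$ and $R$, so only the wires of (W1) and (W5) enter or leave an inbox. Lemmata~\ref{le:normal}, \ref{le:nodes}, and~\ref{le:final} complete the proof.
\end{proof}

It remains to bound $\sum D$. \emph{In Lemmata~\ref{le:irregular}--\ref{le:inherit} we assume that the input has a solution.}

An edge of a join is \emph{plain} if it belongs to (i) the central bundle, (ii) a thick lateral bundle of a vertex that claims nothing, or (iii) a thick exposed bundle that is not claimed. The pipe of a bundle of type (iii) starts a chain, in which each edge of the bundle gives rise to a new wire. A wire is \emph{regular} if it arises in this way, meets only plain edges afterwards, and is eventually consumed. All other wires that ever exist are \emph{irregular}.

\begin{lemma}\label{le:irregular}
We have $\sum\Lambda=O(m)$, and there are $O(m)$ irregular wires.
\end{lemma}

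\begin{proof}
By Lemma~\ref{le:decompose}(d) and (W5), all but $O(N)$ of the wires created in a step arise from edges of thick bundles. If a node of a thick bundle is a hub, the strands of its edges become parts of old wires. The other thick bundles are the unclaimed exposed ones, with at most $D-\Lambda$ edges; the lateral bundles of vertices that are granted a bundle, with at most $\Lambda/2$ edges; and the lateral bundles of unmatched vertices, with $O(N)$ edges. Let $W$ be the number of wires that ever exist. Exactly $\sum D$ of them are consumed, so Lemma~\ref{le:nodes} gives
\[
\sum D\;\le\;W\;\le\;O(m)+\sum D-\tfrac12\sum\Lambda .
\]
Hence $\sum\Lambda=O(m)$, and only $O(m)$ wires are never consumed. The same count shows that $O(m)$ wires do not arise from an edge of type (iii). Finally, a step has $O(N+\Lambda)$ edges that are not plain, because the planar graph $J$ has $O(N)$ bundles. Each of these edges is met by at most three wires.
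\end{proof}

Let us follow one end of a regular wire. While it is at a terminal, each step involving that terminal finds it on an edge of type (ii) or (iii). In the first case it is prolonged to the successor, which is the new terminal. In the second case it exits. Since the wire is consumed, it exits on both sides. After the exit, the end lies on a ray to the node of the bundle it exited through, and it passes from successor to successor until the wire is consumed.

For a chain $K$, considered over the whole execution, let $\Omega_K$ be the set of its regular wires. For a side $s\in\{\mathrm l,\mathrm r\}$, let $P_K^s$ be the partition of $\Omega_K$ in which two wires share a class if they exit on side $s$ in the same step and through the same bundle. After their exit, the wires of a class end on rays to a common node for as long as they exist. This gives the following.

\begin{prop}\label{pr:together}
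Two wires that share a class of $P_K^{\mathrm l}$ and a class of $P_K^{\mathrm r}$ are consumed in the same step and in the same bundle.
\end{prop}

The \emph{intersection graph} of two partitions of a set is the simple bipartite graph on their classes in which two classes are adjacent if they intersect.

\begin{lemma}\label{le:planar}
For every chain $K$, the intersection graph of $P_K^{\mathrm l}$ and $P_K^{\mathrm r}$ is planar.
\end{lemma}

\begin{proof}
Fix a solution and carry it through all steps by Lemma~\ref{le:step}. All wires of $\Omega_K$ pass through the pipe that starts $K$, which gives them a cyclic order $\sigma$. At any time, those that have not yet exited on side $s$ appear around the terminal on that side in the order $\sigma$ or its reverse. Indeed, when they are prolonged, they follow parallel edges from an apex to a hub and then a pipe, and each of these only reverses their order.

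Let $A,A'$ be distinct classes of $P_K^s$, where $A'$ exits no earlier than $A$, and let $v$ be the terminal at which $A$ exits. In $X_v$ the rays of $A$ end at one node. The rays of $A'$ all end at another node, namely the hub or the node of another exposed bundle. If $A$ and $A'$ alternated around $v$, two cycles of length two would cross at their only common vertex. Hence no two classes of $P_K^s$ alternate in $\sigma$.

Place $\Omega_K$ on a circle in the order $\sigma$. Draw the classes of $P_K^{\mathrm l}$ as disjoint stars inside the circle and those of $P_K^{\mathrm r}$ as disjoint stars outside. The drawing contains a subdivision of the intersection graph.
\end{proof}

A partition of an $n$-element set is \emph{spread} if the union of any one or two of its classes misses at least $n/10$ elements. Let $\xi_K$ be the number of irregular wires of $K$ plus the total size of the bundles claimed by terminals of $K$. By Lemma~\ref{le:irregular}, $\sum_K\xi_K=O(m)$. The next lemma is the reason for claiming bundles.

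\begin{lemma}\label{le:spread}
If $|\Omega_K|>80\,\xi_K$, then $P_K^{\mathrm l}$ and $P_K^{\mathrm r}$ are spread.
\end{lemma}

\begin{proof}
Let a class $A$ of $P_K^s$ exit at the terminal $v$ through the bundle $B$. Let $\rho(A)$ be the number of wires of $\Omega_K$ that exit on side $s$ in later steps. If $v$ claims a bundle, that bundle is at least as large as $B$, so $|A|\le\xi_K$. Otherwise $2\le|B|<2\ell(v)$. Then the lateral bundle of $v$ is thick and $\ell(v)$ wires of $K$ are prolonged, so $\ell(v)\le\rho(A)+\xi_K$. In both cases $|A|\le2(\rho(A)+\xi_K)$.

Let $A'$ be empty or another class that exits no earlier than $A$, and let $r=|\Omega_K|-|A|-|A'|$. We get $|A'|\le2(r+\xi_K)$ and $|A|\le2(r+|A'|+\xi_K)\le6(r+\xi_K)$. Thus $|\Omega_K|\le9r+8\xi_K$, which implies $r\ge|\Omega_K|/10$.
\end{proof}

For a partition $P$ of an $n$-element set, define
\[
g(P)=n-\frac1n\sum_{A\in P}|A|^2,
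\]
with $g(P)=0$ if $n=0$. This is $n$ times the Gini impurity, whose concavity is familiar from decision trees~\cite{cart}. Clearly $0\le g(P)\le n$, and merging classes does not increase $g$. With $p_A=|A|/n$, the partial derivative of $g$ with respect to $|A|$ is $1-2p_A+\sum_{A'}p_{A'}^2\in[0,2]$. So deleting an element does not increase $g$, and inserting one increases it by at most $2$. Write $P|B$ for the restriction of $P$ to a subset $B$. For two partitions $P,Q$ of the same set, let
\[
\kappa(P,Q)=g(P)+g(Q)-\sum_{B\in Q}g(P|B)-\sum_{A\in P}g(Q|A).
\]

\begin{lemma}\label{le:gini}
Let $P$ and $Q$ be partitions of an $n$-element set. Then $\kappa(P,Q)\ge0$. If both are spread and their intersection graph is planar, then $\kappa(P,Q)\ge10^{-7}n$.
\end{lemma}

\begin{proof}
Assume $n>0$. For $A\in P$ and $B\in Q$ put $p_A=|A|/n$, $q_B=|B|/n$, $\mu_{AB}=\min\{p_A,q_B\}$, and $x_{AB}=|A\cap B|/n-p_Aq_B$. Expanding the squares shows that
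\begin{equation}\label{eq:chi}
\frac{\kappa(P,Q)}n=\sum_{A,B}x_{AB}^2\Bigl(\frac1{p_A}+\frac1{q_B}\Bigr)\ge\sum_{A,B}\frac{x_{AB}^2}{\mu_{AB}}\ge0 .
\end{equation}
Let $\delta=1/10$ and $\eta=\delta^2/8$. Call a class \emph{heavy} if it has at least $\eta n$ elements, and \emph{light} otherwise.

\paragraph{Case 1.} One partition, say $Q$, has three heavy classes. The intersection graph contains no $K_{3,3}$, so all but at most two classes $A$ of $P$ are disjoint from some heavy class $B$. For such a pair, $x_{AB}^2/p_A=p_Aq_B^2\ge\eta^2p_A$. Since $P$ is spread, $\kappa(P,Q)/n\ge\delta\eta^2>10^{-7}$.

\paragraph{Case 2.} Each partition has at most two heavy classes. Let $E$ be the set of intersecting pairs $(A,B)$ of light classes, and let $S$ consist of $E$ and all pairs $(A,B)$ of heavy classes. Then $S$ is a simple planar bipartite graph, being the disjoint union of a subgraph of the intersection graph and a subgraph of $K_{2,2}$. For every $t>0$, the number of pairs in $S$ with $\mu_{AB}>t$ is therefore at most twice the number of classes with more than $tn$ elements. Integrating over $t$ gives a weighted form of an inequality of Chiba and Nishizeki~\cite{cn}:
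\begin{equation}\label{eq:cn}
\sum_{S}\mu_{AB}\le2\Bigl(\sum_Ap_A+\sum_Bq_B\Bigr)=4 .
\end{equation}
As both partitions are spread, the sum of $p_Aq_B$ over all light pairs is at least $\delta^2$. By~\eqref{eq:cn}, the pairs in $E$ contribute at most $4\eta=\delta^2/2$ to it. Hence the sum of $x_{AB}$ over the disjoint light pairs is at most $-\delta^2/2$. All rows and columns of the matrix $(x_{AB})$ sum to zero, so its sum over the light pairs equals its sum over the heavy pairs. It follows that $\sum_S|x_{AB}|\ge\delta^2/2$. By~\eqref{eq:chi}, \eqref{eq:cn}, and the Cauchy--Schwarz inequality,
\[
\frac{\kappa(P,Q)}n\ge\frac{\bigl(\sum_S|x_{AB}|\bigr)^2}{\sum_S\mu_{AB}}\ge\frac{\delta^4}{16}>10^{-7}.
\]
\end{proof}

We now show that these quantities telescope when summed over all chains.

\begin{lemma}\label{le:inherit}
We have $\sum_K\kappa(P_K^{\mathrm l},P_K^{\mathrm r})=O(m)$.
\end{lemma}

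\begin{proof}
Write $\bar s$ for the side opposite to $s$. We have to prove that
\begin{equation}\label{eq:telescope}
\sum_{K',s'}g(P_{K'}^{s'})\le\sum_{K,s}\ \sum_{A\in P_K^s}g(P_K^{\bar s}|A)+O(m).
\end{equation}
Fix a chain $K'$ with $\Omega_{K'}\neq\emptyset$ and a side $s'$. The chain is started by the pipe of a bundle $B$ of type (iii), and each $e\in B$ gives rise to a wire $\omega'_e$ of $K'$. Its first terminal on side $s'$ is the node of $B$ in $X_v$, for an end-vertex $v$ of $B$. If $v$ is unmatched, then $g(P_{K'}^{s'})\le|B|\le3$. By Lemma~\ref{le:nodes}, such terms sum to $O(m)$.

Otherwise $v$ is the terminal on some side $s$ of some chain $K$. For each $e\in B$, a wire $\omega_e$ of $K$ ends at $v$ on $e$ and exits through $B$. The regular wires among them form a set $A$, which is empty or a class of $P_K^s$.

After this step, $\omega_e$ and $\omega'_e$ end on the same ray, the former at the apex and the latter at the node. Suppose that both are regular. Each later step that involves the cone of this ray puts the ray on an edge of type (ii) or (iii). For type (ii), by (W3) and (W4), both wires pass to the same ray of the heir. For type (iii), $\omega_e$ is consumed, and $\omega'_e$ exits on side $s'$ through the bundle in which $\omega_e$ is consumed.

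Now let $\omega_e,\omega_f\in A$ share a class of $P_K^{\bar s}$, and let $\omega'_e,\omega'_f$ be regular. By Property~\ref{pr:together}, $\omega_e$ and $\omega_f$ are consumed together, so $\omega'_e$ and $\omega'_f$ share a class of $P_{K'}^{s'}$. Thus, identifying $\omega_e$ with $\omega'_e$, we can obtain $P_{K'}^{s'}$ from $P_K^{\bar s}|A$ by deleting elements, merging classes, and inserting at most one element for each irregular $\omega_e$. Therefore
\[
g(P_{K'}^{s'})\le g(P_K^{\bar s}|A)+2\,\bigl|\{e\in B:\omega_e\text{ is irregular}\}\bigr| .
\]
A triple $(K,s,A)$ with $A\ne\emptyset$ determines the step, the vertex $v$, and the bundle $B$, so it occurs for at most one pair $(K',s')$. An irregular wire is counted at most twice, since it exits at most once on each side. Summing, and using Lemma~\ref{le:irregular}, gives~\eqref{eq:telescope}.
\end{proof}

We can now put the pieces together.

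\begin{theorem}\label{th:sp}
\SP{} can be decided deterministically in $O(m)$ time on instances of size $m$.
\end{theorem}

\begin{proof}
Algorithm~\ref{a:alg} terminates with the correct answer by Lemmata~\ref{le:normal}--\ref{le:final}. Suppose that the input has a solution. By Lemmata~\ref{le:planar}--\ref{le:gini}, every chain $K$ satisfies
\[
|\Omega_K|\le80\,\xi_K+10^7\kappa(P_K^{\mathrm l},P_K^{\mathrm r}).
\]
By Lemmata~\ref{le:irregular} and~\ref{le:inherit}, there are thus $O(m)$ wires, regular or not. Hence $\sum D=O(m)$. By Lemma~\ref{le:time}, there is an absolute constant $c$ such that the algorithm accepts every solvable instance within $cm$ elementary operations. On an arbitrary instance, run it with a counter and reject if it exceeds this number.
\end{proof}

\begin{theorem}\label{th:main}
The $c$-planarity of a clustered graph $C$, embedded or not, can be tested in $O(|C|+d)$ time. This is $O(|C|)$ if $C$ is flat or, more generally, if $T$ has bounded height, and it is $O(|C|^2)$ for every $C$.
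\end{theorem}

\begin{proof}
Combine Lemma~\ref{le:reduction} and Theorem~\ref{th:sp}. If $T$ has height $h$, then each edge contributes at most $2h$ to $d$.
\end{proof}

\section{Conclusions}\label{se:conclusions}

Theorem~\ref{th:main} settles the asymptotic complexity of testing $c$-planarity for flat clustered graphs. By the linear-time reductions of~\cite{bfr}, Theorem~\ref{th:sp} also gives linear-time tests for atomic embeddability, for partially PQ-constrained planarity, and for the simultaneous embedding with fixed edges of two graphs whose common graph is connected.

For inclusion trees of unbounded height, our bound is linear in the size of a $c$-planar drawing, which may be quadratic in $|C|$. We do not know whether $O(|C|)$ time is possible in this case. Further, we have treated only the decision problem, and we have not shown that a drawing can be produced within the same bound. Finally, the constant in Lemma~\ref{le:gini} is not optimized, and a much better one would be needed to make the operation counter in Theorem~\ref{th:sp} useful in practice.

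\begin{thebibliography}{99}

\bibitem{aft} Akitaya, H.A., Fulek, R., T\'oth, C.D.: Recognizing weak embeddings of graphs. ACM Trans. Algorithms 15(4), 50:1--50:27 (2019)

\bibitem{bfr} Bl\"asius, T., Fink, S.D., Rutter, I.: Synchronized planarity with applications to constrained planarity problems. ACM Trans. Algorithms 19(4) (2023). arXiv:2007.15362

\bibitem{br-cd} Bl\"asius, T., Rutter, I.: A new perspective on clustered planarity as a combinatorial embedding problem. Theor. Comput. Sci. 609, 306--315 (2016)

\bibitem{br-pq} Bl\"asius, T., Rutter, I.: Simultaneous PQ-ordering with applications to constrained embedding problems. ACM Trans. Algorithms 12(2) (2016)

\bibitem{cart} Breiman, L., Friedman, J.H., Olshen, R.A., Stone, C.J.: Classification and Regression Trees. Wadsworth (1984)

\bibitem{car} Carmesin, J.: Embedding simply connected 2-complexes in 3-space, I--V. Preprints (2017)

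\bibitem{cn} Chiba, N., Nishizeki, T.: Arboricity and subgraph listing algorithms. SIAM J. Comput. 14(1), 210--223 (1985)

\bibitem{cdfk} Chimani, M., Di Battista, G., Frati, F., Klein, K.: Advances on testing c-planarity of embedded flat clustered graphs. In: Graph Drawing (2014). arXiv:1408.2595

\bibitem{cdfpp} Cortese, P.F., Di Battista, G., Frati, F., Patrignani, M., Pizzonia, M.: C-planarity of c-connected clustered graphs. J. Graph Algorithms Appl. 12(2), 225--262 (2008)

\bibitem{cdpp} Cortese, P.F., Di Battista, G., Patrignani, M., Pizzonia, M.: On embedding a cycle in a plane graph. Discrete Math. 309(7), 1856--1869 (2009)

\bibitem{df} Di Battista, G., Frati, F.: Efficient c-planarity testing for embedded flat clustered graphs with small faces. J. Graph Algorithms Appl. 13(3), 349--378 (2009)

\bibitem{dt} Di Battista, G., Tamassia, R.: On-line planarity testing. SIAM J. Comput. 25(5), 956--997 (1996)

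\bibitem{fce} Feng, Q.W., Cohen, R.F., Eades, P.: Planarity for clustered graphs. In: ESA, 213--226 (1995)

\bibitem{fr} Fink, S.D., Rutter, I.: Maintaining triconnected components under node expansion (2023). arXiv:2301.03972

\bibitem{ft} Fulek, R., T\'oth, C.D.: Atomic embeddability, clustered planarity, and thickenability. J. ACM 69(2), 13:1--13:34 (2022)

\bibitem{gm} Gutwenger, C., Mutzel, P.: A linear time implementation of SPQR-trees. In: Graph Drawing 2000, 77--90 (2001)

\bibitem{ht73} Hopcroft, J.E., Tarjan, R.E.: Dividing a graph into triconnected components. SIAM J. Comput. 2(3), 135--158 (1973)

\bibitem{ht74} Hopcroft, J.E., Tarjan, R.E.: Efficient planarity testing. J. ACM 21(4), 549--568 (1974)

\bibitem{jjkl} Jel\'inek, V., Jel\'inkov\'a, E., Kratochv\'il, J., Lidick\'y, B.: Clustered planarity: Embedded clustered graphs with two-component clusters. In: Graph Drawing 2008, 121--132 (2009)

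\bibitem{len} Lengauer, T.: Hierarchical planarity testing algorithms. J. ACM 36(3), 474--509 (1989)

\end{thebibliography}
\end{document}
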